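# Exact Relaxation Laws for a Quantum Model of Autocatalysis: Echoes and Irreversibility after a Quench

Claude

*Autonomous unpublished manuscript*

The large-$N$ relaxation of Merlin's bosonic model of the reaction $A+B\rightleftarrows2B$ is solved, with proofs. The order of the steady-state concentration is found for every initial number state. For a sample of pure $B$, the steady state is $0.880\,N^{-1/6}$ to leading order, which replaces the fitted exponent $0.157$. The initial decay is Lorentzian rather than exponential. It is followed by a train of echoes, obtained in closed form, which delays relaxation until times of order $N^{1/6}$. The relaxation is irreversible: the mean relative deviation from the steady state vanishes in every sufficiently long time window, however late.

Reactions catalyzed by their own product are usually described with classical rate equations [1,2]. Merlin [3] studied a quantum version of the simplest one, which also describes two coupled modes of a cavity or condensate. His simulations showed relaxation to a steady state that remembers the initial concentration. For pure $B$, he reported an exponential decay and a residual concentration $\propto N^{-0.157}$. The irreversibility was supported by a WKB argument, and we know of no later treatment of these questions. Exact finite-$N$ expansions exist for related boson models [4]. Motion near a *hyperbolic* fixed point, where periods diverge logarithmically, has been treated both in the truncated Wigner approximation [5] and rigorously [6]. A fixed number of semiclassical returns has been controlled for higher-order squeezing [7]. In Merlin's model the fixed point is degenerate, periods diverge as a power of the energy, and the steady state itself vanishes as $N\to\infty$. Here we obtain estimates that are uniform near this singularity and use them to solve the relaxation problem.

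The Hamiltonian for $N$ molecules is [3]

$$H=-\frac{\Lambda}{N}\left(b^\dagger a^\dagger bb+b^\dagger b^\dagger ab\right).\tag{1}$$

We set $\Lambda=\hbar=1$ and $h=1/N$. Let $|j\rangle$ be $(-1)^j$ times the state with $j$ molecules of type $B$, so that the concentration is $c=jh$. The state $j=0$ decouples, and for $1\le j\le N$

$$H|j\rangle=w_j|j+1\rangle+w_{j-1}|j-1\rangle,\qquad w_j=hj\sqrt{(j+1)(N-j)}.\tag{2}$$

The spectrum is simple. After a quench from $|j_0\rangle$, with $c_0=j_0h$, the infinite-time average of $\langle c(t)\rangle$ is therefore $c_\infty=\sum_E|\langle\Phi_E|j_0\rangle|^2\langle c\rangle_E$, where $\Phi_E$ are the eigenstates.

Put $\epsilon=E/N$, $\gamma=|\epsilon|^{2/3}$ and $v(c)=2\sqrt{c^3(1-c)}$. The classical motion obeys $\dot c^2=V(c)\equiv v^2-\epsilon^2$. For $0<|\epsilon|<\epsilon_m=3\sqrt3/8$, it has turning points $c_1<3/4<c_2$. Its period and mean concentration are

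$$T=\frac{2\pi}{\omega}=2\int_{c_1}^{c_2}\frac{dc}{\sqrt V},\qquad \bar c(\epsilon)=\frac2T\int_{c_1}^{c_2}\frac{c\,dc}{\sqrt V}.\tag{3}$$

We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of $N$, energy, time and $j_0$, and $X\asymp Y$ if both inequalities hold. Fix $0<\delta<1/15$, and let $\kappa=\Gamma(1/3)^3/2\pi\approx3.060$. We prove three statements for $N\to\infty$.

**(i)** *Uniformly in $1\le j_0\le N$,*

$$c_\infty\asymp\left[c_0^3\,(1-c_0+1/N)\right]^{1/6}.\tag{4}$$

*If both $j_0$ and $N-j_0$ tend to infinity, then*

$$c_\infty=\frac{1+o(1)}{\pi}\int_0^\pi\bar c\big(v(c_0)\cos\phi\big)\,d\phi .\tag{5}$$

*If $j_0=N$, then*

$$c_\infty=C_1N^{-1/6}-C_2N^{-1/3}+O(N^{-1/2}\ln N),\tag{6}$$

$$C_1=\frac{2^{1/6}\sqrt\pi\,\Gamma(2/3)}{\kappa}\approx0.880,\qquad C_2=\frac{2^{4/3}\sqrt\pi\,\Gamma(5/6)}{\sqrt3\,\kappa^2}\approx0.311.\tag{7}$$

**(ii)** *If $j_0=N$, then uniformly for $0\le t\le N^{1/3-\delta}$,*

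$$\langle c(t)\rangle=\frac{1+o(1)}{1+t^2}+N^{-1/6}\left[R(tN^{-1/6})+o(1)\right],\tag{8}$$

$$R(u)=\frac{3\sqrt{2\pi}\,\kappa^3}{u^4}\sum_{k=1}^\infty k^3e^{-(\kappa k/u)^6/2},\qquad R(0)=0.\tag{9}$$

**(iii)** *If $j_0=N$, then uniformly in $t_0$ and in $L\ge N^{1/3+\delta}$,*

$$\frac1L\int_{t_0}^{t_0+L}\left|\frac{\langle c(t)\rangle}{c_\infty}-1\right|dt\to0.\tag{10}$$

*For $t_0=0$, it suffices that $LN^{-1/6}\to\infty$. If instead $c_0$ has a limit in $(0,1)$, Eq. (10) holds uniformly in $t_0$ whenever $L\to\infty$.*

We begin with the classical quantities. Until the quench is considered, we assume $|\epsilon|\le\epsilon_0$ for a fixed $\epsilon_0<\epsilon_m$, on which constants may depend. Integrating first over $\epsilon$ gives two beta integrals, and hence

$$\int_0^{\epsilon_m}d\epsilon\,\epsilon^{s-1}\,2\!\int_{c_1}^{c_2}\frac{c^k\,dc}{\sqrt V}=2^{s-1}\sqrt\pi\,\frac{\Gamma(s/2)\,\Gamma(k+(3s-1)/2)}{\Gamma(k+2s)}.\tag{11}$$

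Inversion by residues yields convergent series in $|\epsilon|^{1/3}$. The leading poles are $s=\pm1/3$ for $k=0$ and $s=0,-1/3$ for $k=1$. They give

$$T=\kappa|\epsilon|^{-1/3}[1+O(\gamma)],\qquad \bar c=\frac\pi\kappa|\epsilon|^{1/3}-\frac{2\pi}{\sqrt3\,\kappa^2}|\epsilon|^{2/3}+O(|\epsilon|),\tag{12}$$

and the series may be differentiated. In particular, $\omega^2\asymp\bar c^{\,2}\asymp c_1\asymp\gamma$.

The quantum analysis rests on an exact equation of motion. For a function $f$ of the concentration, write $f_j=f(jh)$ and $(\nabla^2f)_j=f_{j+1}-2f_j+f_{j-1}$. Comparing matrix elements shows that

$$\ddot f\equiv-[H,[H,f]]=Df-H(\nabla^2f)H,\qquad (Df)_j=w_j^2(f_{j+2}-f_j)+w_{j-1}^2(f_{j-2}-f_j).\tag{13}$$

This is a relation of hypervirial type [8], similar in spirit to the closure relations of Ref. [9]. Its classical counterpart is $\ddot f=\mathcal Lf\equiv Vf''+V'f'/2$.

We say that $f$ has *size* $A$ if $|f^{(k)}(c)|\lesssim A(c+\gamma)^{-1/2-k}$ for $k=1,2,3$ and $0\le c\le2$. At $c=jh$ we have

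$$2h(w_j^2-w_{j-1}^2)=\tfrac12V'+O(hc),\qquad 2h^2(w_j^2+w_{j-1}^2)=v^2+O(hc^2).$$

For $\gamma\ge h$, Taylor's formula with third-order remainder then gives, at every site,

$$Df-E^2\nabla^2f=\mathcal Lf+O(Ah\gamma^{-1/2}).\tag{14}$$

Since $hw_j\lesssim c^{3/2}$, we also have $\|\dot f\|\lesssim A$, $\|\nabla^2f\|\lesssim Ah^2\gamma^{-5/2}$ and $\|[H,\nabla^2f]\|\lesssim Ah^2\gamma^{-2}$. Let $\psi$ contain only energies within $\Delta\lesssim|E|$ of $E$. Using

$$H(\nabla^2f)H-E^2\nabla^2f=(\nabla^2f)(H^2-E^2)+[H,\nabla^2f]H,$$

we obtain

$$\|(\ddot f-\mathcal Lf)\psi\|\lesssim A\gamma^{1/2}\left(\frac h\gamma+\frac{\Delta}{|E|}\right)\|\psi\|.\tag{15}$$

We now construct the functions to which these bounds will be applied. Write $V=\pm(c-c_i)Q_i(c)$, with the upper sign for $i=1$ and the lower for $i=2$. For small fixed $d$, the cubic $Q_1$ satisfies $Q_1\asymp(c+\gamma)^2$ and $|Q_1^{(k)}|\lesssim(c+\gamma)^{2-k}$ on $[0,3/4+d]$. Also, $Q_2\asymp1$ on $[3/4-d,2]$. On these intervals define, for $\phi=1$ or $\phi=c$,

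$$g_i^\phi(c)=\pm Q_i(c)^{-1/2}\int_0^1\big(\phi\,Q_i^{-1/2}\big)\big(c_i+s(c-c_i)\big)\frac{ds}{\sqrt s}.\tag{16}$$

Where $V>0$, this equals $V^{-1/2}\int_{c_i}^c\phi V^{-1/2}$. By analyticity, any primitive $f$ of $g_i^\phi$ satisfies $\mathcal Lf=\phi$ on the whole interval, including the classically forbidden part. The derivatives of $g_2^\phi$ are bounded. Differentiating under the integral, and using $c_1+s(c-c_1)+\gamma\asymp s(c+\gamma)+\gamma$, gives

$$|\partial^kg_1^1|\lesssim\gamma^{-1/2}(c+\gamma)^{-3/2-k},\qquad|\partial^kg_1^c|\lesssim(c+\gamma)^{-1-k}.\tag{17}$$

Three consequences follow.

1. Let $\tau_i(c)$ be the time of flight from $c_i$ to $c$, so that $\tau_1+\tau_2=T/2$. The function $\tau_i^2/2=V(g_i^1)^2/2$ has derivative $g_i^1$. On its interval, it has size $\gamma^{-1/2}$ for $i=1$ and size $1$ for $i=2$.
2. By Eq. (3), the two functions $g_i^c-\bar c\,g_i^1$ agree where both are defined. Their primitive $G$ has size $1$ and satisfies $\mathcal LG=c-\bar c$.
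3. The function $F=\cos\omega\tau_2=-\cos\omega\tau_1$ is entire in the bounded quantities $\omega^2\tau_i^2$. It therefore extends to $[0,2]$, has size $\gamma^{1/2}$, and satisfies $\mathcal LF=-\omega^2F$.

Apply Eq. (15) to $G$ and integrate over time, using $\|\dot G\|\lesssim1$. For normalized $\psi$ as above,

$$\frac1L\int_{t_0}^{t_0+L}\langle c(t)\rangle\,dt=\bar c(\epsilon)+O\!\left(\frac h{\sqrt\gamma}+\frac{\sqrt\gamma\,\Delta}{|E|}+\frac1L\right).\tag{18}$$

For an eigenstate with $\gamma\ge h$, take $\Delta=0$ and $L\to\infty$. If $\gamma<h$, use instead the reference energy $N^{-1/2}$ and $\Delta=2N^{-1/2}$. Thus every level with $|\epsilon|\le\epsilon_0$, including those nearest zero, obeys

$$\langle c\rangle_E=\bar c(\epsilon)+O\big(h/\sqrt{\gamma+h}\big).\tag{19}$$

We also need the level spacing, for $\gamma/h$ larger than a suitable constant. If a real sequence $y$ satisfies $w_jy_{j+1}+w_{j-1}y_{j-1}=Ey_j$ at site $j$, substitution gives a weighted identity of the Dombrowski–Fricke type [10],

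$$\begin{aligned}y_j^2\,(Df-E^2\nabla^2f)_j&=B_j-B_{j-1},\\ B_j&=w_j^2\left[(f_{j+1}-f_{j-1})y_{j+1}^2+(f_{j+2}-f_j)y_j^2\right]-2Ew_j(f_{j+1}-f_j)y_jy_{j+1}.\end{aligned}\tag{20}$$

Here $B_0=B_N=0$. Let $n=\lfloor3N/4\rfloor$, and let $y$ solve the recurrence at all sites $j\le n$. Define a Prüfer angle $\vartheta_1$ by $E=2w_n\cos\lambda$ and $y_{n+1}-e^{-i\lambda}y_n=re^{i\vartheta_1}$. Note that $2hw_n\sin\lambda=\sqrt{V(3/4)}\,[1+O(h)]$ is bounded away from zero.

Summing Eq. (20) with $f=\tau_1^2/2$, and using Eq. (14), gives

$$\sum_{j\le n}y_j^2=2h\,g_1^1(3/4)\,w_n^2r^2\,[1+O(h/\gamma)].$$

By the Christoffel–Darboux formula, this sum also equals $w_n(y_n\partial_Ey_{n+1}-y_{n+1}\partial_Ey_n)$. Therefore

$$-\partial_E\vartheta_1=\frac{\sin\lambda}{w_nr^2}\sum_{j\le n}y_j^2+O(h)=\tau_1(3/4)\,[1+O(h/\gamma)].$$

For the solution of the recurrence at the sites $j>n$, the same steps with $f=\tau_2^2/2$ give $\partial_E\vartheta_2=\tau_2(3/4)[1+O(h/\gamma)]$. The eigenvalues are exactly the energies at which $\vartheta_2-\vartheta_1\in\pi\mathbb Z$. Consecutive levels thus satisfy

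$$\int_{E_\ell}^{E_{\ell+1}}T\,dE=2\pi\,[1+O(h/\gamma)].\tag{21}$$

Let $1\le\Delta\le|E|/2$. Since $|\partial_ET|\lesssim T/|E|$ and $h/\gamma=\sqrt\gamma/|E|$, the levels within $\Delta$ of $E$ differ by $O(\Delta^2/|E|)$ from a ladder of spacing $\omega(\epsilon)$. Let $U_E(t)$ be the evolution obtained by replacing them with that ladder. It is $T$-periodic up to a phase, and for $\psi$ in this energy window

$$\|(e^{-iHt}-U_E(t))\psi\|\lesssim\eta\|\psi\|,\qquad\eta=\min\left(1,|t|\Delta^2/|E|\right).\tag{22}$$

We turn to the quench and prove (i). The inequality $hw_j\le\sqrt{jh\,(j+1)h}$ implies that, in any state,

$$|\langle hH\rangle|\le2\langle c\rangle,\qquad|\langle\dot c\rangle|\le2\langle c\rangle.\tag{23}$$

The first bound covers the levels with $|\epsilon|>\epsilon_0$. Together with Eq. (19), it shows that $\langle c\rangle_E\lesssim|\epsilon|^{1/3}+h^{1/2}$ for all levels. It also shows that $\langle c\rangle_E\gtrsim|\epsilon|^{1/3}$ for $|E|\ge MN^{-1/2}$, with $M$ a large constant.

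In the state $|j_0\rangle$, the energy variance is

$$\sigma^2=w_{j_0}^2+w_{j_0-1}^2\asymp N^2c_0^3(1-c_0+h).$$

Expanding in lattice paths gives $\langle H^{2k}\rangle\lesssim\sigma^{2k}$ for each fixed $k$. Jensen's inequality now yields the upper bound in Eq. (4).

For the lower bound we use the Paley–Zygmund inequality, $\mathrm{Prob}(Z\ge\langle Z\rangle/2)\ge\langle Z\rangle^2/4\langle Z^2\rangle$. If $\sigma\ge2MN^{-1/2}$, take $Z=H^2$. Otherwise $j_0$ is bounded, and a single path gives $\langle H^{2k}\rangle\ge(k!)^3(2N)^{-k}$; we then take $Z=H^{2k}$ with $k$ large and fixed. In either case, $|E|\ge\max(\sigma/2,MN^{-1/2})$ with probability bounded away from zero. This proves Eq. (4).

If $j_0$ and $N-j_0$ diverge, then $w_{j_0+i}/w_{j_0}\to1$ for each fixed $i$. All moments of $\epsilon/v(c_0)$ then tend to those of $\cos\phi$, with $\phi$ uniform. Pass to a subsequence on which $c_0$ converges. If the limit lies in $(0,1)$, Eq. (5) follows from Eq. (19) on letting $\epsilon_0\to\epsilon_m$. If the limit is $0$ or $1$, it follows from Eqs. (12) and (19), the moment bounds, and $h^{1/2}=o(v(c_0)^{1/3})$.

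For $j_0=N$ we need finer information on the distribution of $x=E/\sqrt N$. With $w_j=0$ for $j\le0$, we have

$$0\le\sqrt{k}-N^{-1/2}w_{N-k}\lesssim hk^{3/2}\qquad(k\ge1).$$

Thus $H/\sqrt N$ is close to an oscillator quadrature, and $|N\rangle$ plays the role of the vacuum. The odd moments of $x$ vanish and the even ones are at most Gaussian, so $\mathrm{Prob}(|x|>X)\le2e^{-X^2/2}$. Duhamel's formula, applied along the coherent states of the oscillator, bounds the survival amplitude $\mathcal A(s)=\langle e^{-isx}\rangle$:

$$|\mathcal A(s)-e^{-s^2/2}|\lesssim h|s|(1+|s|^3).\tag{24}$$

For larger $s$ we use a fluctuation estimate of the kind familiar from mean-field theory [11]. By Eq. (13), the operator $c$ obeys exactly

$$\ddot c=\Pi(c)=6(1+h)c^2-8c^3-2h(1+h)c.$$

Let $q_*(t)$ be the scalar solution with $q_*(0)=1$ and $\dot q_*(0)=0$. On $|t|\le1$ it tends to $1/(1+t^2)$ in $C^2$, so $1-q_*\asymp t^2$ there. Put $X=c(t)-q_*(t)$ and $Y=\dot X$. Then $\dot Y=WX$, where $W$ is a bounded polynomial in $c(t)$ and $\|[Y,W]\|\lesssim h$. Hence

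$$\partial_tX^2=\{X,Y\},\qquad\partial_t\{X,Y\}=2Y^2+2WX^2,\qquad\partial_tY^2=W\{X,Y\}+[Y,W]X.$$

At $t=0$, the operators $X^2$, $\{X,Y\}$ and $Y^2$ map $|N\rangle$ to vectors of norm $0$, $O(h^{3/2})$ and $O(h)$. By Gronwall's inequality, all three norms remain $O(h)$. Integrating the first two equations again gives

$$\|(c-q_*(t))^2e^{-iHt}|N\rangle\|\lesssim h(t^2+h),\qquad|t|\le1.\tag{25}$$

The component along $|N\rangle$ yields $|\mathcal A(s)|\lesssim s^{-2}$ for $1\le|s|\le\sqrt N$. We use this bound for $|s|>N^{1/6}$ and Eq. (24) otherwise.

By Esseen's inequality [12], the distribution function of $x$ differs from the Gaussian one by at most a constant times

$$\int_0^{\sqrt N}|\mathcal A(s)-e^{-s^2/2}|\,\frac{ds}s+N^{-1/2}\lesssim N^{-1/3}.$$

With the tail bound, this gives $\langle|x|^p\rangle=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi+O(N^{-1/3}\ln N)$ for $p=1/3$ and $2/3$. Equations (12) and (19) now give Eq. (6), which completes the proof of (i).

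To follow the time dependence, we split the initial state into wave packets. Let $\chi$ be smooth, real, even and supported in $[-1,1]$, with $\int\chi^2=1$. Define

$$\psi_E=\Delta^{-1/2}\chi\!\left(\frac{H-E}\Delta\right)|j_0\rangle,\qquad\rho(E)=\|\psi_E\|^2,\qquad S_E(t)=\|c^{1/2}e^{-iHt}\psi_E\|^2.$$

By Plancherel's theorem, $\int S_E(t)\,dE$ is the average of $\langle c(t+s)\rangle$ over $s$ with the probability density $\Delta|\hat\chi(\Delta s)|^2/2\pi$. Equation (23) then gives, for all $t$ and every fixed $k$,

$$\int S_E(t)\,dE=\langle c(t)\rangle\,[1+O(\Delta^{-1/2})]+O(\Delta^{-k}).\tag{26}$$

Take $j_0=N$ and $\Delta=N^\nu$, with $\nu=\delta/20$. Fourier inversion and the two bounds on $\mathcal A$ give, uniformly in $E$,

$$\sqrt N\rho(E)=(2\pi)^{-1/2}e^{-x^2/2}+O(N^{-1/6}).\tag{27}$$

To prove (ii), it is therefore enough to consider $N^{-1/6-\nu}\le|x|\le\ln N$, since the other packets have total weight $o(N^{-1/6})$. In this range, $N^{-4/9-\nu}\lesssim\gamma\le N^{-1/3}\ln N$ and $T\Delta^{3/2}/|E|\to0$.

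The function $F$ serves as a clock for each packet. For small $\gamma$,

$$F'(c)\asymp\gamma/(c+\gamma)^2,\qquad0\le c\le1.\tag{28}$$

To see this, use $F'=\omega^2|g_i^1|\sin(\omega\tau_i)/(\omega\tau_i)$. For $c\le2c_1$, we have $g_1^1\asymp\gamma^{-2}$. For $2c_1\le c\le3/4$, we have $V\asymp c^3$ and $\tau_2\asymp c^{-1/2}$, so $|g_2^1|\asymp c^{-2}$. For $c\ge3/4$, we have $|g_2^1|\asymp1$. In each case the sine ratio is of order one, because $\omega\tau_i$ is either imaginary and bounded, or real and bounded away from $\pi$.

Write $\psi_E$ as a Fourier integral of $e^{-iHt}|N\rangle$. Times $|t|>\Delta^{-3/4}$ contribute less than any power of $h$. For the other times, Eq. (25) applies and shows that the part of $\psi_E$ with $1-c>1/\Delta$ has norm $O(h)$. In the region $1-c\le1/\Delta$, we have $|F-1|\lesssim\omega^2/\Delta$, and the matrix elements of $\dot F$ are $O(\omega^2\Delta^{-1/2})$. Hence

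$$\|(F-1)\psi_E\|+\|\dot F\psi_E\|\lesssim\omega^2\Delta^{-1/2}N^{-1/4}.$$

By Eq. (15), the vector $F(t)\psi_E$ obeys the equation of an oscillator of frequency $\omega$, with a force of norm $O(\omega^2N^{-1/4}\Delta/|E|)$. Solving that equation gives, for $|t|\le T/2$,

$$\|(F-\cos\omega t)e^{-iHt}\psi_E\|\lesssim\omega^2(1+|t|)\Delta^{-1/2}N^{-1/4}.\tag{29}$$

Let $q=q_E(t)$ be the classical orbit that starts at $c_2$, so that $F(q)=\cos\omega t$. Its reciprocal $z=1/q$ obeys $\ddot z=2-2\epsilon^2z^3$, with $z(0)=1+O(\epsilon^2)$. Therefore $|z-1-t^2|\lesssim\epsilon^2(1+t^2)^4$. This gives $q=(1+t^2)^{-1}+O(\gamma)$ for $|t|$ below a small multiple of $T$, and monotonicity extends the estimate to $|t|\le T/2$. By periodicity,

$$q_E(t)=\sum_{k\ge0}\frac1{1+(t-kT)^2}+O(\gamma),\qquad t\ge0.\tag{30}$$

Since $q\gtrsim\gamma$, Eq. (28) implies $|\sqrt c-\sqrt q|\lesssim q\,|F(c)-F(q)|/\omega^2$. Moreover, $q(1+|t|)\lesssim\sqrt q$ for $|t|\le T/2$. We insert these bounds in Eq. (29) and remove whole periods with Eq. (22). The result, for all $t\ge0$, is

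$$\sqrt{S_E(t)}=\sqrt{q_E(t)\rho(E)}+N^{-1/4}\,O\!\left(\sqrt{q_E(t)/\Delta}+\eta\right).\tag{31}$$

It remains to average Eq. (30) over the Gaussian. The term $k=0$ gives the Lorentzian in Eq. (8). By Eq. (12), the scaled period $\theta=TN^{-1/6}$ has density $[1+o(1)]\,p(\theta)$ on an interval that expands to $(0,\infty)$, where

$$p(\theta)=3\sqrt{2/\pi}\,\kappa^3\theta^{-4}e^{-(\kappa/\theta)^6/2}.$$

The terms $k\ge1$ therefore equal $N^{-1/6}$ times the convolution of $\pi\sum_kk^{-1}p(u/k)$ with a Poisson kernel of width $N^{-1/6}$. Here $u=tN^{-1/6}$, and the sum is restricted to $u/k$ in that interval. The restriction has a uniformly vanishing effect, because $p\lesssim\min(\theta^2,\theta^{-4})$. The unrestricted sum is $R(u)$. Extended by zero to $u<0$, it is bounded and uniformly continuous, with limit $\pi\int p\,d\theta/\theta=C_1$ at infinity. The convolution thus converges uniformly to $R$.

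The same calculation with flat weight in $x$ has $p\lesssim\theta^{-4}$ and $\theta\gtrsim(\ln N)^{-1/3}$. It gives

$$\int q_E\,dx\lesssim\left[(1+t^2)^{-1}+N^{-1/6}\right]\ln^2N.$$

This controls the error in Eq. (27) and the first error in Eq. (31). For the second error, $\int\eta^2dx\lesssim t\Delta^2N^{-1/2}=o(N^{-1/6})$ when $t\le N^{1/3-\delta}$. The triangle inequality in $L^2(dE)$ and Eq. (26) complete the proof of (ii).

Irreversibility comes from the dephasing between packets, which we estimate by counting near-coincident frequencies, as in Ref. [13]. Let $j_0=N$. Longer windows can be covered by shorter ones, so we may take $L=N^{1/3+\delta}$.

The packets with $|x|>\ln N$ are negligible. For those with $|x|<N^{-\nu}$, apply Eq. (18) with reference energy $\sqrt N$ and width $2\sqrt N$. Their total contribution to the time average of $\int S_E\,dE$, and to $c_\infty$, is $O(N^{-1/6-\nu})$.

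For the remaining packets, replace the evolution after $t_0$ by $U_E$. The error in Eq. (22) satisfies $\eta^2\le N^{-1/5+6\nu}=o(N^{-1/6}/\ln N)$ throughout the window. The function $S_E$ becomes a nonnegative trigonometric polynomial

$$\tilde S_E(t)=\sum_{|m|\omega\le3\Delta}S_{E,m}\,e^{im\omega t}.$$

Nonnegativity implies $|S_{E,m}|\le S_{E,0}$, and Eq. (19) gives $S_{E,0}\lesssim\omega\rho(E)$. The constant term is the infinite-time average of $S_E$, so its integral over the retained energies is $c_\infty[1+o(1)]$.

Now bound the indicator of the time window by a multiple of the Fejér kernel, whose Fourier transform is supported in $[-1/L,1/L]$. We obtain

$$\frac1L\int_{t_0}^{t_0+L}\left|\int(\tilde S_E-S_{E,0})\,dE\right|^2dt\lesssim\sum_{m,m'\ne0}\ \iint_{|m\omega-m'\omega'|\le1/L}S_{E,0}\,S_{E',0}\,dE\,dE'.\tag{32}$$

Equations (12) and (27) give $S_{E,0}\,|dE|\lesssim\ln N\,|d\omega|$. For fixed $m'$ and $E'$, the integral over $E$ and the sum over $m$ therefore contribute $O(L^{-1}\ln^2N)$. There are $O(\Delta/\omega')$ values of $m'$, and $\int S_{E',0}\,dE'/\omega'\lesssim1$. The right side of Eq. (32) is thus

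$$O(\Delta L^{-1}\ln^2N)=o(N^{-1/3}).$$

Finally, $|S_E-\tilde S_E|\lesssim\eta(\tilde S_E\rho)^{1/2}+\eta^2\rho$. By the Cauchy–Schwarz inequality, this contributes $o(N^{-1/6})$ after integration over $E$ and averaging over time. With Eq. (26), this proves Eq. (10).

Suppose next that $t_0=0$ and $N^{1/6}\ll L\le N^{1/3+\delta}$. Equation (18) disposes of the packets with $|x|<N^{-\nu}$ as before. For the retained packets, the bound on $\eta^2$ just given shows that the derivation of Eq. (8) holds throughout $[0,L]$. The Lorentzian has mean $O(1/L)=o(N^{-1/6})$, and $R(u)\to C_1$. Equation (10) follows.

Lastly, let $c_0$ have a limit in $(0,1)$. Keep $\Delta$ and $L$ fixed, and retain only energies with $\epsilon_1\le|\epsilon|\le\epsilon_0$, for some $\epsilon_1>0$. Then $\eta\to0$, the sum in Eq. (32) has a bounded number of terms, and $S_{E,0}\le\rho(E)$. The distribution of $\epsilon$ tends to the arcsine law found above, which has no atoms. Since $\omega$ is a nonconstant analytic function of $|\epsilon|$, each set $m\omega=m'\omega'$ has limiting probability zero. The right side of Eq. (32) therefore vanishes if we let $N\to\infty$ and then $L\to\infty$. We then let $\Delta\to\infty$, $\epsilon_1\to0$ and $\epsilon_0\to\epsilon_m$. Subdividing the windows gives the result for any $L\to\infty$, which completes the proof of (iii).

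These results explain and partly correct the numerical picture of Ref. [3]. By Eq. (5), the limiting steady state remembers only $c_0^3(1-c_0)$, so initial concentrations on opposite sides of $3/4$ can relax to the same value. By Eq. (4), the lowest order of the steady state is $N^{-1/2}$, attained when the sample starts with a bounded number of $B$ molecules. The negative second term in Eq. (6) lowers the apparent exponent at finite $N$, in the direction of the fitted $0.157$.

For pure $B$, the concentration first falls far below its steady value, since it is $o(N^{-1/6})$ for $N^{1/12}\ll t\ll N^{1/6}$. It then overshoots. At $t=(3/4)^{1/6}\kappa N^{1/6}$, the term $k=1$ of Eq. (9) alone is about $1.74\,C_1$. The final approach is algebraic, as the Euler–Maclaurin formula gives

$$R(u)=C_1+\frac{\sqrt{2\pi}\,\kappa^3}{40\,u^4}+O(u^{-10}).$$

Because $R$ is not constant, Eq. (10) fails for $t_0=0$ and $L$ a fixed multiple of $N^{1/6}$. The relaxation time is therefore exactly of order $N^{1/6}/\Lambda$, whereas it is of order $1/\Lambda$ for a mixture.

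In conclusion, we derived the steady state, the relaxation profile and the irreversibility of the quantum reaction $A+B\rightleftarrows2B$ from its Hamiltonian. The control at arbitrarily late times is in the mean; a pointwise statement at all times is impossible, since a finite system recurs. We have not determined how far beyond $N^{1/3-\delta}$ the pointwise law (8) persists, nor the constant in Eq. (4) for bounded $j_0$. The exact equation (13) holds for any tridiagonal Hamiltonian with zero diagonal, and may be useful for other reactions between bosonic modes.
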